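\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Schr\"odinger means along sequences]{A short proof of the Dimou--Seeger
theorem on Schr\"odinger means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimou and Seeger determined the decreasing convex sequences $t_n\to0$ for which
$\exp(it_n(-\partial_{xx})^{a/2})f$ converges to $f$ almost everywhere for all
$f\in H^s(\R)$, where $a\neq1$ and $0<s<\min\{a/4,1/4\}$. We give a short proof
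of their theorem, including the endpoint and the equivalent maximal
inequalities. It uses neither a Littlewood--Paley decomposition nor the
Nikishin--Stein theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $a>0$. The solution of $i\partial_tu+(-\partial_{xx})^{a/2}u=0$ on the line
with initial value $f$ is the generalized Schr\"odinger mean
\[
S^af(x,t)=\frac1{2\pi}\int_\R e^{i(x\xi+t|\xi|^a)}\wh f(\xi)\,d\xi .
\]
For each $t$ this defines a unitary operator on $L^2(\R)$. We take $f$ in the
Sobolev space $H^s$, normed by
$\|f\|_{H^s}^2=\int(1+\xi^2)^s|\wh f(\xi)|^2d\xi$.

Carleson asked for which $s$ one always has $S^af(x,t)\to f(x)$ almost
everywhere as $t\to0$. The critical exponent is $1/4$ for $a>1$
(\cite{Carl}, \cite{DK}, \cite{Sj}) and $a/4$ for $a<1$ (\cite{Wa}). Below it,
convergence may still hold along a sequence $t_n\to0$. Sufficient conditions
were given in \cite{Sj2} and \cite{SS1}. For convex sequences Dimou and Seeger
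found the exact condition, in terms of the space $\ell^{r,\infty}(\N)$ of
sequences with $\sup_{b>0}b^r\#\{n:|t_n|>b\}<\infty$. To state their result we
put
\[
S_*f(x)=\sup_{n\ge1}|S^af(x,t_n)|,\qquad r=\frac{2s}{a-4s}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{DS}}]\label{main}
Let $a>0$, $a\ne1$ and $0<s<\min\{a/4,1/4\}$. Suppose that $t_n\to0$ and that
both $t_n$ and $t_n-t_{n+1}$ are nonincreasing. Then each of the following
conditions implies the others.

\smallskip
(a) $\{t_n\}\in\ell^{r,\infty}(\N)$.

\smallskip
(b) $\|S_*f\|_{L^2(B)}\le C_1\|f\|_{H^s}$, uniformly in $f\in H^s$ and in sets
$B$ of diameter at most $1$.

\smallskip
(c) $\meas(\{x\in B:S_*f(x)>\alpha\})\le C_2\alpha^{-2}\|f\|_{H^s}^2$,
uniformly in $f\in H^s$, in $\alpha>0$ and in sets $B$ of diameter at most $1$.

\smallskip
(d) $S^af(x,t_n)\to f(x)$ almost everywhere, for each $f\in H^s$.
\end{theorem}

For a nonincreasing sequence tending to $0$, condition (a) just says that
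\begin{equation}\label{decay}
0\le t_n\le An^{-1/r},\qquad n\ge1,
\end{equation}
for some constant $A>0$.

In \cite{DS} the sufficiency of (a) is proved by decomposing both the
frequencies and the times dyadically. An estimate for one frequency block is
then summed over three regions of the resulting double series. The later
endpoint arguments of Sj\"olin and Str\"omberg \cite{SS2} and of Cho, Ko, Koh
and Lee \cite{CKKL}, which apply in higher dimensions, contain such a summation
too; the latter also takes the maximal inequality for continuous time as an
input. Necessity is proved in \cite{DS} by deducing (c) from (d) with Nikishin's
theorem and testing (c) on a wave packet.

Our proof replaces both of these steps. For sufficiency we cut the $n$-th mean
once, at the frequency $n^{1/(2s)}$. The high frequencies are handled by one
line of Plancherel's theorem. For the low frequencies, the $TT^*$ kernel is
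dominated by the Hardy--Littlewood maximal operator, so there are no scales to
sum. For necessity we exhibit arbitrarily small $f\in H^s$ with $S_*f\ge1/2$ on
\emph{all} of $[0,1]$. Baire's theorem then suffices to contradict (d).

\begin{remarks}
(i) The balance $n\approx|\xi|^{2s}$, and the use of Plancherel's theorem on one
side of it, come from \cite[Lemma 2.2]{DS}. Linearization, $TT^*$ and the
symmetry between the two variables make up the classical method of Kolmogorov,
Seliverstov and Plessner. Lemma \ref{kernel} is a truncated variant of the
kernel estimates in \cite{Carl}, \cite{Sj} and \cite{Wa}.

(ii) Our example is a periodized form of the travelling wave packet of
\cite{DK} and \cite{DS}. Frequencies in arithmetic progression are a known
device; see \cite{BBCRV}, \cite{Bo}, \cite{LR} and, on the torus, \cite{CLS}.
They were used for sequences of times in higher dimensions in \cite{LWY} and
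\cite{CE}. Proposition \ref{banach} is a case of Banach's continuity principle
\cite{Ba}.

(iii) The paper \cite{DS} also contains separate theorems on estimates in
$L^2(\R)$ and on the case $a=1$. These are not reproved here.
\end{remarks}

\subsection*{\it This paper}
The maximal inequality is proved in \S\ref{upper}. In \S\ref{nec} we construct
the example and deduce Theorem \ref{main}. The Baire category argument is in
\S\ref{app}. Throughout, $a$ and $s$ are as in the theorem. Implicit constants
depend only on $a$, $s$ and, in \S\ref{upper}, on $A$.

\section{An upper bound for the maximal function}\label{upper}

We use two textbook facts. The first is van der Corput's lemma
\cite[Ch.~VIII, \S1.2]{St2}. Let $\phi$ be real and smooth on
$[p,q]\subset(0,\infty)$ and let $\mu>0$. If $\phi'$ is monotone and
$|\phi'|\ge\mu$, or if $|\phi''|\ge\mu^2$, then
\begin{equation}\label{vdc}
\Big|\int_p^qe^{i\phi(\xi)}\xi^{-2s}\,d\xi\Big|\lesssim p^{-2s}\mu^{-1}.
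\end{equation}
The second concerns the Hardy--Littlewood maximal operator $M$
\cite[Ch.~I, \S1 and Ch.~III, \S2.2]{St1}. It is bounded on $L^2(\R)$, and
\begin{equation}\label{HL}
k*|\psi|(x)\le\|k\|_1\,M\psi(x)
\end{equation}
whenever $k\ge0$ is even and nonincreasing on $(0,\infty)$.

\begin{lemma}\label{kernel}
Given $A>0$, there is an even integrable function $\Phi\ge0$, nonincreasing on
$(0,\infty)$, with the following property. If $\la>0$, $|t|\le A\la^{4s-a}$ and
$z\ne0$, then
\[
\Big|\int_{-\la}^{\la}e^{i(z\xi+t|\xi|^a)}|\xi|^{-2s}\,d\xi\Big|
\lesssim|z|^{2s-1}+L^{-1}\Phi(z/L),\qquad L=\la^{4s-1}.
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to integrate over $(0,\la]$. Let
$\phi(\xi)=z\xi+t\xi^a$ and
\[
J=\{\xi\in(0,\la]:\ |z|/2\le a|t|\xi^{a-1}\le2|z|\}.
\]
Since $a\ne1$, the set $J$ is either empty or an interval $[\rho,\rho']$ with
$0<\rho\le\rho'\lesssim\rho$.

The points outside $J$ with $\xi\le1/|z|$ contribute at most
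$\int_0^{1/|z|}\xi^{-2s}d\xi\lesssim|z|^{2s-1}$. The other points outside $J$
form at most two intervals, on which $\phi'$ is monotone and $|\phi'|\ge|z|/2$.
By \eqref{vdc} they also contribute $O(|z|^{2s-1})$.

On $J$ we have $|\phi''(\xi)|=a|a-1||t|\xi^{a-2}\gtrsim|z|/\rho$. Put $u=|z|/L$
and $w=\rho/\la\le1$. By \eqref{vdc} the contribution of $J$ is at most a
constant times
\[
\rho^{\frac12-2s}|z|^{-1/2}=L^{-1}u^{-1/2}w^{\frac12-2s}.
\]
Here $\frac12-2s>0$. Moreover $|z|\le2a|t|\rho^{a-1}$, which gives
$u\le C_0w^{a-1}$ with $C_0=2aA$.

If $a>1$, it follows that $u\le C_0$, and we take
$\Phi(u)=|u|^{-1/2}\one_{\{|u|\le C_0\}}$. If $a<1$, it follows that
$w\le(C_0/u)^{1/(1-a)}$, and we take
\[
\Phi(u)=|u|^{-1/2}\min\{1,(C_0/|u|)^{\gamma}\},\qquad
\gamma=\frac{1-4s}{2(1-a)}.
\]
This function is integrable because $4s<a$ implies $\gamma>1/2$.
\end{proof}

The next result needs no monotonicity or convexity of the sequence.

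\begin{prop}\label{max}
If \eqref{decay} holds, then $\|S_*f\|_{L^2(B)}\lesssim\|f\|_{H^s}$ for every
interval $B$ of length $1$.
\end{prop}

\begin{proof}
Set $\la_n=n^{1/(2s)}$, so that \eqref{decay} reads
$0\le t_n\le A\la_n^{4s-a}$. Write $f=g_n+h_n$, where
$\wh g_n=\one_{[-\la_n,\la_n]}\wh f$. At most $|\xi|^{2s}$ indices $n$ satisfy
$\la_n<|\xi|$. Hence, by Plancherel's theorem,
\[
\int_\R\sup_n|S^ah_n(x,t_n)|^2dx\le\sum_n\|h_n\|_2^2
\le\frac1{2\pi}\int|\xi|^{2s}|\wh f(\xi)|^2d\xi\le\|f\|_{H^s}^2 .
\]

We turn to $\sup_n|S^ag_n(x,t_n)|$. By monotone convergence and duality it is
enough to show that
\begin{equation}\label{dual}
\Big|\int_B\psi(x)\,S^ag_{n(x)}(x,t_{n(x)})\,dx\Big|
\lesssim\|f\|_{H^s}\|\psi\|_2
\end{equation}
for all $\psi\in L^2(\R)$ and all bounded measurable $n(\cdot):B\to\N$. The
integral equals $\frac1{2\pi}\int\wh f(\xi)G(\xi)\,d\xi$, where
\[
G(\xi)=\int_B\psi(x)\,e^{i(x\xi+t_{n(x)}|\xi|^a)}\,
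\one_{\{|\xi|\le\la_{n(x)}\}}\,dx .
\]
By the Cauchy--Schwarz inequality, \eqref{dual} follows once we bound
\begin{equation}\label{TT}
\int|G(\xi)|^2|\xi|^{-2s}d\xi
=\int_B\int_BK(x,y)\psi(x)\overline{\psi(y)}\,dy\,dx
\end{equation}
by $C\|\psi\|_2^2$. Here
\[
K(x,y)=\int_{|\xi|\le\min\{\la_{n(x)},\la_{n(y)}\}}
e^{i((x-y)\xi+(t_{n(x)}-t_{n(y)})|\xi|^a)}|\xi|^{-2s}\,d\xi .
\]

Suppose that $n(x)\le n(y)$. Then the cutoff is at $\la=\la_{n(x)}$, and both
times lie in $[0,A\la^{4s-a}]$. Lemma \ref{kernel} gives
$|K(x,y)|\lesssim k_x(x-y)$, where
\[
k_x(z)=|z|^{2s-1}\one_{\{|z|\le1\}}+L_x^{-1}\Phi(z/L_x),\qquad
L_x=\la_{n(x)}^{4s-1}.
\]
The function $k_x$ is even and nonincreasing on $(0,\infty)$, and
$\|k_x\|_1=s^{-1}+\|\Phi\|_1$ does not depend on $x$. Since
$|K(x,y)|=|K(y,x)|$, we conclude from \eqref{HL} that \eqref{TT} is at most
\[
2\iint_{n(x)\le n(y)}|K(x,y)||\psi(x)||\psi(y)|\,dy\,dx
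\lesssim\int|\psi(x)|\,M\psi(x)\,dx\lesssim\|\psi\|_2^2 .\qedhere
\]
\end{proof}

\section{The necessary condition}\label{nec}

We need the following form of Banach's principle, which is proved in
\S\ref{app}.

\begin{prop}\label{banach}
Suppose that $S_*f<\infty$ almost everywhere for each $f\in H^s$. Then there is
$\delta>0$ such that, whenever $\|f\|_{H^s}<\delta$, we have $S_*f<1/2$ on a
subset of $[0,1]$ of positive measure.
\end{prop}

This conclusion fails when the gaps $d_n=t_n-t_{n+1}$ are too small. The
solution constructed below is a train of bumps with period $2\pi/\om$. By time
$t_n$ it has moved through one period without dispersing. The times $t_m$,
$m\ge n$, are so close together that each point of $[0,1]$ lies under a bump at
one of them.

\begin{prop}\label{comb}
Suppose that $t_n>0$, that $t_n\to0$, that $t_n$ and $d_n$ are nonincreasing,
and that
\begin{equation}\label{gaps}
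\liminf_{n\to\infty}d_n/t_n^{1+r}=0 .
\end{equation}
Then for every sufficiently small $\eps>0$ there is $f\in H^s$ with
$\|f\|_{H^s}^2\lesssim\eps$ and $S_*f\ge1/2$ on $[0,1]$.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1)$. Given $n$, define positive numbers $\la,N,\om,v$ by
\[
t_n=\tfrac{2\pi}{a}\eps^{-3}\la^{4s-a},\qquad
N=\eps^{-1}\la^{2s},\qquad
\om=\eps^3\la^{1-4s},\qquad
v=a\la^{a-1}.
\]
Then
\begin{equation}\label{param}
vt_n=2\pi/\om,\qquad N^2\om=\eps\la .
\end{equation}
Since $4s<\min\{a,1\}$, the numbers $\la$, $N$ and $\om$ tend to infinity with
$n$. Also $N=c\,t_n^{-r}$ with $c$ independent of $n$. By \eqref{gaps} we can
therefore fix $n$ so that $\la\ge1$, $N\ge1$ and
\begin{equation}\label{choice}
\om\ge1/\eps,\qquad Nd_n/t_n\le\eps .
\end{equation}
Let
\[
\Omega=\{\la+k\om+\eta:\ k\in\Z,\ 0\le k\le N,\ 0\le\eta\le1\},\qquad
\wh f=\frac{2\pi}{\meas(\Omega)}\one_\Omega .
\]
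We have $\meas(\Omega)\ge N$ and
$\Omega\subset[\la,\la+2N\om]\subset[\la,3\la]$. Hence
$\|f\|_{H^s}^2\lesssim\la^{2s}/N=\eps$.

Fix $x\in[0,1]$. By \eqref{param} and \eqref{choice}, the points $y_m=x+vt_m$,
$m\ge n$, decrease from $x+2\pi/\om$ to the limit $x$ in steps
\[
vd_m\le vd_n\le\frac{2\pi\eps}{N\om}.
\]
The interval $(x,x+2\pi/\om]$ contains a multiple $p$ of $2\pi/\om$. We can thus
choose $m\ge n$ with $|y_m-p|\le2\pi\eps/(N\om)$.

For $\xi=\la+k\om+\eta\in\Omega$, Taylor's formula at $\la$ gives
\[
x\xi+t_m\xi^a=(x\la+t_m\la^a)+y_mk\om+y_m\eta+O(t_n\la^{a-2}N^2\om^2).
\]
The error is $O(\eps)$ by \eqref{param}. Next, $y_mk\om$ is within $2\pi\eps$ of
$pk\om\in2\pi\Z$. Finally, $|y_m\eta-x\eta|\le2\pi/\om\le2\pi\eps$, and
$0\le x\eta\le1$. Modulo $2\pi$, the phase therefore stays within $1+C\eps$ of
the constant $x\la+t_m\la^a$ as $\xi$ ranges over $\Omega$. If $\eps$ is small,
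then $1+C\eps\le\pi/3$. Since $S^af(x,t_m)$ is the average of
$e^{i(x\xi+t_m\xi^a)}$ over $\Omega$, we obtain
$|S^af(x,t_m)|\ge\cos(\pi/3)=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{max} shows that (a) implies (b), and Chebyshev's inequality
shows that (b) implies (c).

Assume (c). If $g$ is a Schwartz function, then $S^ag(\cdot,t_n)\to g$
uniformly, so
\[
\limsup_{n\to\infty}|S^af(x,t_n)-f(x)|\le S_*(f-g)(x)+|f(x)-g(x)| .
\]
Within any unit interval, the left side thus exceeds $2\alpha$ only on a set of
measure at most $(C_2+1)\alpha^{-2}\|f-g\|_{H^s}^2$. Letting $g\to f$ in $H^s$
gives (d).

Assume (d). If some $t_n$ vanishes, then so do all later terms and (a) holds. So
let $t_n>0$ for all $n$. By (d), $S_*f<\infty$ almost everywhere for each
$f\in H^s$. Propositions \ref{banach} and \ref{comb} then show that \eqref{gaps}
is false. Thus there are $c>0$ and $n_0$ with $d_n\ge c\,t_n^{1+r}$ for
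$n\ge n_0$. By the mean value theorem,
\[
t_{n+1}^{-r}-t_n^{-r}\ge r\,t_n^{-r-1}d_n\ge rc,\qquad n\ge n_0 .
\]
Summing gives $t_n^{-r}\ge rc\,(n-n_0)$. This implies \eqref{decay}, and hence
(a).
\end{proof}

\section{Appendix: Proof of Proposition \ref{banach}}\label{app}

By hypothesis, $H^s$ is the union of the sets
\[
E_k=\big\{f\in H^s:\ \meas(\{x\in[0,1]:S_*f(x)>k\})\le1/3\big\},\qquad k\in\N .
\]
Each $E_k$ is closed. Indeed, let $f_j\in E_k$ converge to $f$, and pass to a
subsequence with $\sum_j\|f_j-f\|_2^2<\infty$. By unitarity,
$S^af_j(\cdot,t_n)\to S^af(\cdot,t_n)$ almost everywhere for every $n$. Hence
$S_*f\le\liminf_jS_*f_j$ almost everywhere, and $f\in E_k$ by Fatou's lemma.

By Baire's theorem some $E_k$ contains a ball, with centre $f_0$ and radius
$\delta_0$, say. If $\|f\|_{H^s}<\delta:=\delta_0/(8k)$, then $f_0$ and
$f_0+8kf$ both lie in $E_k$. Therefore
\[
8k\,S_*f\le S_*(f_0+8kf)+S_*f_0\le2k
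\]
on a subset of $[0,1]$ of measure at least $1/3$, and there $S_*f\le1/4$. \qed

\end{document}
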